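\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\Wr}{\,{\rm Wr}\,}
\renewcommand{\wr}{\,{\rm wr}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Condensed groups and the maximal condition in group varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finitely generated group is \emph{condensed} if none of its markings is isolated in its isomorphism class. Suppose that a variety of groups is either solvable or a product $\mathcal{UV}$, with $\mathcal U$ non-trivial and $\mathcal V$ not locally finite. We prove that it contains a condensed group if and only if it contains uncountably many finitely generated groups. In the solvable case we give an explicit criterion, and show that when it is met, isomorphism of finitely generated groups in the variety is a universal countable Borel equivalence relation. We also determine when $B\Wr H$ has a condensed subgroup, for every finitely generated infinite $H$ that is non-amenable or elementary amenable.
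\end{abstract}

\section{Introduction}

Let $\G$ be the space of finitely generated marked groups. For a finitely generated group $G$, we write $[G]\subseteq\G$ for the set of marked groups isomorphic to $G$. The following notion is due to Osin \cite{Osi1}.

\begin{defn}
The group $G$ is \emph{condensed} if no point of $[G]$ is isolated in $[G]$.
\end{defn}

If a variety contains a condensed group, then isomorphism of its finitely generated groups is not smooth, and continuum many of these groups are elementarily equivalent but pairwise non-isomorphic \cite{Osi1}. Condensed solvable groups of derived length $3$ arise from the work of Williams \cite{Wil}. Osin \cite{Osi2} proved that the unrestricted wreath product $B\Wr H$ has a condensed subgroup whenever $B$ is non-abelian and $H$ is finitely generated and infinite. Hence condensed groups occur in every product $\mathcal{UV}$ of a non-abelian and a non-locally-finite variety. Later he found finitely presented examples \cite{Osi3}, and Kharlampovich, Miasnikov and Osin \cite{KMO} found a center-by-metabelian one.

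Our aim is to replace these sufficient conditions by necessary and sufficient ones. We start with wreath products.

\begin{thm}\label{wreath}
Let $B$ be a non-trivial group, and let $H$ be a finitely generated infinite group that is either non-amenable or elementary amenable. Then $B\Wr H$ contains a condensed subgroup if and only if $B$ is non-abelian or $H$ is not virtually polycyclic.
\end{thm}

For product varieties no assumption on amenability is needed. We write \emph{max-n} for the ascending chain condition on normal subgroups, and $\mathcal A_m$ for the variety of abelian groups satisfying $x^m=1$ (here $m\ge0$).

\begin{thm}\label{product}
Let $\mathcal U$ be a non-trivial variety, let $\mathcal V$ be a variety that is not locally finite, and let $\W=\mathcal{UV}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\W$ contains a condensed group.
\item[(b)] $\W$ contains uncountably many pairwise non-isomorphic finitely generated groups.
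\item[(c)] Some finitely generated group in $\W$ does not satisfy max-n.
\item[(d)] Either $\mathcal U$ is non-abelian, or $\mathcal U=\mathcal A_m$ and the ring $(\ZZ/m)[H]$ is not left Noetherian for some finitely generated $H\in\mathcal V$.
\end{enumerate}
\end{thm}

A group with a Noetherian group ring is amenable, and all its subgroups are finitely generated \cite{KL}. Thus (d) holds for every non-trivial $\mathcal U$ as soon as one finitely generated group in $\mathcal V$ lacks either property.

Osin \cite{Osi2} also asked about condensed groups in other solvable varieties. We answer this question for all of them. For primes $p$ and $q$, let
$$
T_p=\left\{\left.\begin{pmatrix}1&f&h\\0&\tau^i&g\\0&0&1\end{pmatrix}\;\right|\; i\in\ZZ,\ f,g,h\in\FF_p[\tau^{\pm1}]\right\},\qquad W_{p,q}=C_p\wr(C_q\wr\ZZ),
$$
where $C_p$ is cyclic of order $p$ and ${\rm wr}$ is the restricted wreath product. A countable Borel equivalence relation is \emph{universal} if every countable Borel equivalence relation is Borel reducible to it. Isomorphism on the whole of $\G$ is an example \cite{TV}.

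\begin{thm}\label{solvable}
Let $\W$ be a variety whose finitely generated groups are virtually solvable. Then conditions (a), (b), (c) of Theorem \ref{product} are equivalent to each other and to each of the following.
\begin{enumerate}
\item[(e)] $\W$ contains $T_p$ for some prime $p$, or $W_{p,q}$ for some primes $p\ne q$.
\item[(f)] The isomorphism relation on $\{(G,A)\in\G\mid G\in\W\}$ is universal.
\end{enumerate}
\end{thm}

Thus a solvable variety either has only countably many finitely generated groups, or these are as hard to classify as arbitrary finitely generated groups. Since $T_p$ is center-by-metabelian, we obtain the following.

\begin{cor}
Isomorphism of finitely generated center-by-metabelian groups is a universal countable Borel equivalence relation.
\end{cor}

This relation was shown to be non-smooth in \cite{KMO}. For the larger class of solvable groups of derived length $3$, Williams \cite{Wil} proved weak universality. The algebraic part of Theorem \ref{solvable} continues the work of Hall \cite{Hal}. Finiteness conditions in metanilpotent varieties were studied by Groves \cite{Gro}, and we claim no novelty for the metanilpotent case of the equivalence of (c) and (e).

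Three questions are left open. We do not know whether (a)--(c) are equivalent for \emph{every} variety. We do not know whether Theorem \ref{wreath} holds for all amenable $H$, although Proposition \ref{chain} covers many non-elementary ones. Finally, a positive solution of the old problem of whether a group with a Noetherian group ring is virtually polycyclic would make (d) purely group-theoretic.

Section 2 contains background material and a criterion for a group to be condensed. Theorems \ref{wreath} and \ref{product} are proved in Section 3, and Theorem \ref{solvable} in Section 4.

\section{Preliminaries}

\paragraph{2.1. Marked groups.}
We identify the space $\G_n$ of $n$-generated marked groups with the set of normal subgroups of the free group $F_n$, topologized as a subset of $2^{F_n}$. The space $\G$ is the union of the spaces $\G_n$. For any marked group $\Gamma$, the map $K\mapsto\Gamma/K$ embeds the space of normal subgroups of $\Gamma$ in $\G$.

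\begin{thm}[{\cite[Corollary 6.1 and Proposition 2.7]{Osi1}}]\label{osin}
\begin{enumerate}
\item[(i)] If $[G]$ is not discrete, then $G$ is condensed.
\item[(ii)] A closed isomorphism-invariant subset of $\G$ contains a condensed group if and only if the isomorphism relation on it is not smooth.
\end{enumerate}
\end{thm}

\begin{rem}\label{easy}
The implications (f)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c) hold for every variety. Indeed, a variety defines a closed isomorphism-invariant subset of $\G$. Universal relations are not smooth, while relations on countable spaces are smooth, so the first two implications follow from (ii). The last holds because a countable group with max-n has only countably many quotients.
\end{rem}

\paragraph{2.2. Virtually polycyclic groups.}
Hall \cite{Hal} proved that the integral group ring of a virtually polycyclic group is Noetherian, and that finitely generated abelian-by-(virtually polycyclic) groups satisfy max-n. The next two lemmas follow from known results.

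\begin{lem}\label{notcond}
A finitely generated abelian-by-(virtually polycyclic) group $G$ is not condensed.
\end{lem}

\begin{proof}
A group is \emph{equationally Noetherian} if every system of equations in finitely many variables is equivalent over it to a finite subsystem. Finitely generated abelian-by-polycyclic groups have this property \cite{Val}, and it passes to finite extensions \cite{BMR}. So $G$ has it. Suppose that $K_j\to K$ in $\G_n$ and $F_n/K_j\cong F_n/K\cong G$. The system $\{w=1\mid w\in K\}$ is equivalent over $G$ to a finite subsystem, so $K\le K_j$ for large $j$. Since $G$ satisfies max-n, it is Hopfian, and thus $K_j=K$ for large $j$.
\end{proof}

\begin{lem}\label{EA}
If a finitely generated elementary amenable group $H$ is not virtually polycyclic, then some subgroup of $H$ is conjugate to a proper subgroup of itself.
\end{lem}

\begin{proof}
We follow Milnor \cite{Mil} and Chou \cite{Cho}. Suppose that there is no such subgroup. Let $a,t\in H$ and $a_i=t^iat^{-i}$. Considering $\langle a_i\mid i\ge0\rangle$ and $\langle a_i\mid i\le0\rangle$, we see that $a_0$ lies in both $\langle a_1,\dots,a_n\rangle$ and $\langle a_{-1},\dots,a_{-n}\rangle$ for some $n$. Hence $\langle a_i\mid i\in\ZZ\rangle$ is finitely generated for all $a$ and $t$. Call this property (M). It passes to subgroups and quotients.

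In a finitely generated group with (M), the kernel of a homomorphism onto $\ZZ$ is finitely generated. By induction, so is the kernel of any homomorphism onto a virtually polycyclic group. Now consider the class of groups in which every finitely generated subgroup with (M) is virtually polycyclic. By what we have just shown, it is closed under extensions. It is also closed under directed unions and contains all finite and all abelian groups. By \cite{Cho} it contains all elementary amenable groups, so $H$ is virtually polycyclic.
\end{proof}

\paragraph{2.3. A criterion for split extensions.}
Until the end of Section 3, $k$ denotes a non-zero ring $\ZZ/m$ (possibly $\ZZ$), $H$ is a finitely generated group, and $R=kH$. All modules are left modules.

\begin{lem}\label{crit}
Let $M\le N$ be finitely generated $R$-modules, let $\zeta\colon R^n\to N$ be a homomorphism with $N=M+\zeta(R^n)$, and let $P=\zeta^{-1}(M)$. Suppose that for every finite $E\subseteq P$ there is a homomorphism $\psi\colon R^n\to M$ that vanishes on $E$ but not on $P$. Then $N\rtimes H$ is condensed.
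\end{lem}

\begin{proof}
The group $\Gamma=(M\oplus R^n)\rtimes H$ is finitely generated. For every homomorphism $\psi\colon R^n\to M$, the map $(u,v)\mapsto u+\zeta(v)+\psi(v)$ induces an epimorphism $\Gamma\to N\rtimes H$ with kernel
$$
K_\psi=\{(-\zeta(v)-\psi(v),\,v)\mid v\in P\}.
$$
Exhaust $P$ by finite sets $E_1\subseteq E_2\subseteq\dots$ and choose $\psi_j$ vanishing on $E_j$ but not on $P$. Then $K_{\psi_j}\ne K_0$ and $K_{\psi_j}\to K_0$. Theorem \ref{osin}(i) now applies.
\end{proof}

\begin{cor}\label{ann}
Let $I_1\subseteq I_2\subseteq\dots$ be left ideals of $R$ with union $I$. Suppose that a finitely generated module $M$ contains elements $m_j$ with $I_jm_j=0$ and $Im_j\ne0$ for all $j$. Then $(M\oplus R/I)\rtimes H$ is condensed.
\end{cor}

\begin{proof}
Apply Lemma \ref{crit} with $\zeta\colon R\to R/I$ the quotient map, using the maps $r\mapsto rm_j$.
\end{proof}

\section{Wreath products and product varieties}

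We regard the set $k^H$ of all functions $H\to k$ as an $R$-module via $(hf)(g)=f(h^{-1}g)$, so that $k\Wr H=k^H\rtimes H$. We give $k$ the discrete topology and $k^H$ the product topology. Matrices over $R$ act on columns of elements of $k^H$ by continuous additive maps.

\paragraph{3.1. An auxiliary result on non-amenable groups.}
The next proposition is a version of the Ornstein--Weiss map \cite{OW} for an arbitrary non-amenable group. Over fields, it is dual to a result of Bartholdi \cite{Bar}, from whom we borrow the set $Y$ and the averaging argument. To include $k=\ZZ$, we enumerate $H$ so that the equations can be solved recursively.

\begin{prop}\label{OWmap}
If $H$ is non-amenable, then there are $n\ge1$ and $n\times n$ matrices $a,b$ over $R$ such that the map $x\mapsto(ax,bx)$ from $X=(k^H)^n$ to $X\times X$ is surjective.
\end{prop}

\begin{proof}
By F{\o}lner's criterion, there is a finite $S_0\subseteq H$ with $|S_0F|\ge2|F|$ for all finite $F\subseteq H$. Let $S=S_0^c$, $\ell=|S|$, and $\eta=1+\frac12+\dots+\frac1\ell\le1+c\ln|S_0|$. Taking $c$ large, we ensure that
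$$
\delta(F):=|SF|-2\eta|F|\ge0
$$
for all finite $F$. Put $\nu_F(g)=|\{s\in S\mid s^{-1}g\in F\}|$. We first find an enumeration $h_1,h_2,\dots$ of $H$ such that
\begin{equation}\label{enum}
\sum_{s\in S}\frac1{\nu_{\{h_1,\dots,h_i\}}(sh_i)}\ge2\eta\qquad\text{for all }i.
\end{equation}
Since $\ell!\,\delta$ takes non-negative integer values, $\delta$ attains a minimum on the finite supersets of any finite set. So $H$ is exhausted by finite sets $\emptyset=\Phi_0\subset\Phi_1\subset\dots$ such that $\delta(F)\ge\delta(\Phi_r)$ whenever $F\supseteq\Phi_r$. If $E\subseteq\Phi_{r+1}\setminus\Phi_r$ is non-empty and $F=\Phi_r\cup E$, then
$$
\sum_{h\in E}\sum_{s\in S}\frac1{\nu_F(sh)}\ge|SF\setminus S\Phi_r|\ge2\eta|E|.
$$
Thus the inner sum is at least $2\eta$ for some $h\in E$. Starting with $E=\Phi_{r+1}\setminus\Phi_r$, we put such an $h$ last, delete it from $E$, and repeat. Concatenating the resulting lists for $r=0,1,\dots$ gives (\ref{enum}).

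Let $Y$ be the set of pairs $y=(\sigma,o_y)$, where $\sigma$ is a permutation of $S$ and $o_y$ is an orbit of $\sigma$. Counting orbits by length gives $|Y|=\ell!\,\eta$. For $s\in I\subseteq S$, we have
\begin{equation}\label{cycles}
|\{y\in Y\mid o_y\cap I=\{s\}\}|=\ell!/|I|,
\end{equation}
because the first return map to $I$ of a uniformly random permutation of $S$ is a uniformly random permutation of $I$.

There is a commutative ring $O$, free of finite rank $d\ge1$ over $\ZZ$, with elements $\lambda_{s,y}$, $(s,y)\in S\times Y$, whose pairwise differences are units. Indeed, start with $\lambda_1=0\in\ZZ$ and repeatedly adjoin a root $\lambda_{j+1}$ of the monic polynomial $\prod_{i\le j}(\lambda-\lambda_i)-1$. Let $A=O\otimes k\cong k^d$. For each $h\in H$, consider the block of equations
\begin{equation}\label{block}
\sum_{y\in Y}\sum_{s\in o_y}\lambda_{s,y}^{\,j}\,x_y(sh)=z_j(h),\qquad 0\le j<2|Y|,
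\end{equation}
in unknowns $x_y(g)\in A$. With $n=d|Y|$, the left-hand sides define a map $X\to X\times X$ given by a $2n\times n$ matrix over $R$. It remains to solve (\ref{block}) for arbitrary $z_j\in A^H$.

Fix $i$ and $s\in S$, and let $I$ be the set of all $s'\in S$ with $sh_i\in s'\{h_1,\dots,h_i\}$. The unknown $x_y(sh_i)$ occurs in the block of $h_i$ and in no earlier block exactly when $o_y\cap I=\{s\}$. By (\ref{enum}) and (\ref{cycles}), the block of $h_i$ therefore involves at least $2\eta\,\ell!=2|Y|$ new unknowns. The coefficients of any $2|Y|$ of them form an invertible Vandermonde matrix over $O$. Hence the blocks can be solved one after another.
\end{proof}

\paragraph{3.2. Condensed subgroups of wreath products with cyclic base.}

\begin{prop}\label{nonam}
If $H$ is non-amenable, then $k\Wr H$ contains a condensed subgroup.
\end{prop}

\begin{proof}
Let $n,a,b,X$ be as in Proposition \ref{OWmap}. For $j\in\NN=\{0,1,\dots\}$, put $c_j=ab^j$ and
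$$
X_j=\{x\in X\mid c_ix=0\text{ for all }i\ne j\}.
$$
Applying the proposition $j+1$ times, we can prescribe $c_0x,\dots,c_jx,b^{j+1}x$ arbitrarily. So $c_j\colon X_j\to X$ is surjective. Being a continuous epimorphism of Polish groups, it is open.

We view elements of $R^n$ as rows, so that each $x\in X$ defines a homomorphism $R^n\to k^H$, $v\mapsto vx$. For $E\subseteq R^n$, let $X(E)=\{x\in X\mid Ex=0\}$. Let $E^*$ be the set of all $v\in R^n$ that annihilate some neighborhood of $0$ in $X(E)$.

We first construct a module $M$. Enumerate as $(E_j,v_j)$, $j\in\NN$, the pairs in which $E_j\subseteq R^n$ is finite and $v_j\in R^n\setminus E_j^*$. Every neighborhood of $0$ in $X$ contains some $y\in X(E_j)$ with $v_jy\ne0$. As $c_j\colon X_j\to X$ is open, there is $x_j\in X_j$, vanishing on the first $j$ elements in a fixed enumeration of $H$, such that $E_jc_jx_j=0$ and $v_jc_jx_j\ne0$. The series $x=\sum_jx_j$ converges, and $c_jx=c_jx_j$. Let $M=R^nx\le k^H$. Using the maps $v\mapsto vc_jx$, we obtain the following.
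\begin{enumerate}
\item[$(*)$] If $E$ is finite and $v\notin E^*$, then some homomorphism $R^n\to M$ vanishes on $E$ but not at $v$.
\end{enumerate}

Next, let $e=(1,0,\dots,0)\in R^n$. There are only countably many finite $E\subseteq R^n$, so we can choose $J\subseteq\NN$ that is not of the form $\{j\mid ec_j\in E^*\}$ with $E$ finite. Let $D=\{ec_j\mid j\in J\}$. If $j\notin J$, then $X_j\subseteq X(D)$ and the map $ec_j\colon X_j\to k^H$ is open. Since $k^H$ is not discrete, it follows that
\begin{equation}\label{J}
\{j\mid ec_j\in D^*\}=J.
\end{equation}

For $v\notin D^*$, the kernel of $z\mapsto vz$ is a closed non-open subgroup of $X(D)$, so its cosets are nowhere dense. Since $R^n$ and $M$ are countable, the Baire category theorem provides $z\in X(D)$ such that $vz\notin M$ for all $v\notin D^*$. Put $\zeta(v)=vz$, $N=M+R^nz$, and $P=\zeta^{-1}(M)$. Then $D\subseteq P\subseteq D^*$.

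Let $E\subseteq P$ be finite. Some neighborhood of $0$ in $X(D)$ lies in $X(E)$, and hence $E^*\subseteq D^*$. By (\ref{J}) and the choice of $J$, there is $j\in J$ with $ec_j\notin E^*$. As $ec_j\in P$, property $(*)$ and Lemma \ref{crit} show that $N\rtimes H\le k\Wr H$ is condensed.
\end{proof}

\begin{prop}\label{chain}
Suppose that $H$ has a strictly ascending chain of subgroups $L_0<L_1<\dots$ in which every $L_j$ contains an $H$-conjugate of $L_0$ as a subgroup of finite index. Then $k\Wr H$ contains a condensed subgroup. In particular, this holds if $H$ has an infinite locally finite subgroup, or a subgroup conjugate to a proper subgroup of itself.
\end{prop}

\begin{proof}
Let $L=\bigcup_jL_j$, let $I_j$ be the left ideal generated by $\{h-1\mid h\in L_j\}$, and let $I=\bigcup_jI_j$. Let $M$ and $Q$ be the submodules of $k^H$ generated by the characteristic functions of $L_0$ and $L$, respectively. Then $Q\cong R/I$. Elements of $M$ are supported on finitely many left cosets of $L_0$, while $|L:L_0|=\infty$. Hence $M\cap Q=0$.

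Choose $g_j$ such that $g_jL_0g_j^{-1}$ is a subgroup of finite index in $L_j$. Then $L_jg_j$ is a finite union of left cosets of $L_0$, so its characteristic function $m_j$ lies in $M$. The stabilizer of $m_j$ is exactly $L_j$. By Corollary \ref{ann}, $(M\oplus Q)\rtimes H$ is condensed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wreath}]
If $B$ is abelian and $H$ is virtually polycyclic, then there are no condensed subgroups by Lemma \ref{notcond}. If $B$ is non-abelian, then \cite[Theorem 1.2]{Osi2} provides one. Suppose that $H$ is not virtually polycyclic, and identify a non-trivial cyclic subgroup of $B$ with the additive group of $k$. Then $k\Wr H\le B\Wr H$. Apply Proposition \ref{nonam} if $H$ is non-amenable, and Lemma \ref{EA} with Proposition \ref{chain} otherwise.
\end{proof}

\paragraph{3.3. Product varieties.}
In a variety we may pass to direct products. This lets us combine an ascending chain in one factor with a descending chain in another.

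\begin{lem}\label{desc}
If a variety $\mathcal V$ is not locally finite, then some finitely generated $K\in\mathcal V$ has an infinite strictly descending chain of subgroups.
\end{lem}

\begin{proof}
If $\ZZ\in\mathcal V$, take $K=\ZZ$. Otherwise $\mathcal V$ contains a finitely generated infinite torsion group $Q$. Passing to a quotient, we may assume that all non-trivial normal subgroups of $Q$ have finite index. Any two of them intersect in a finitely generated infinite torsion group, and therefore do not commute.

Let $K\le Q^Q$ be generated by the constant functions and the identity map. For finite $T\subset Q$, let $K_T$ consist of all $f\in K$ that equal $1$ on $T$. For $q\notin T$, the normal subgroup $\{f(q)\mid f\in K_T\}$ of $Q$ is non-trivial. Indeed, for $T=\{s\}$ we can use the function $x\mapsto xs^{-1}$, and the general case follows by induction from $[K_T,K_{T'}]\le K_{T\cup T'}$. Thus $K_{T\cup\{q\}}$ is a proper subgroup of $K_T$.
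\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
By Remark \ref{easy}, it suffices to prove (c)$\Rightarrow$(d)$\Rightarrow$(a).

Suppose that (d) fails, so that $\mathcal U=\mathcal A_m$, and put $k=\ZZ/m$. The free group of rank $n$ in $\W$ is $F_n/[N,N]N^m$, where $H=F_n/N$ is free in $\mathcal V$. Tensoring the standard exact sequence of free abelian groups
$$
0\to N/[N,N]\to(\ZZ H)^n\to\ZZ H\to\ZZ\to0
$$
with $k$ embeds $N/[N,N]N^m$ in the Noetherian module $(kH)^n$. Also, $H$ satisfies max-n, since a strictly ascending chain of subgroups gives a strictly ascending chain of left ideals of $kH$. So (c) fails.

Now assume (d). The case of non-abelian $\mathcal U$ is \cite[Corollary 1.3]{Osi2}. Otherwise, let $k=\ZZ/m$ and choose a finitely generated $H\in\mathcal V$ with a strictly ascending chain $I_1\subset I_2\subset\dots$ of left ideals of $kH$. Let $K\ge K_1>K_2>\dots$ be given by Lemma \ref{desc}, and pick $g_j\in K_j\setminus K_{j+1}$. Put
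$$
\Lambda=k[H\times K],\qquad M=\Lambda\Big/\sum_i\Lambda I_i(g_i-1),
$$
and let $m_j\in M$ be the image of $g_j-1$. Clearly $\Lambda I_jm_j=0$. Consider the homomorphism of $\Lambda$-modules
$$
\Lambda\to(kH/I_j)\otimes_kk[K/K_{j+1}],\qquad1\mapsto1\otimes K_{j+1}.
$$
It kills $I_i(g_i-1)$ for $i\le j$ because $I_i\subseteq I_j$, and for $i>j$ because $g_i\in K_{j+1}$. So it factors through $M$. For $r\in I_{j+1}\setminus I_j$, it sends $rm_j$ to $(r+I_j)\otimes(g_jK_{j+1}-K_{j+1})\ne0$. Corollary \ref{ann}, applied to the left ideals $\Lambda I_j$, yields a condensed extension of a $k$-module by $H\times K$. This group belongs to $\mathcal A_m\mathcal V$.
\end{proof}

\section{Solvable varieties}

In Subsections 4.1 and 4.2, $\W$ is a variety for which condition (e) fails. We will show that its finitely generated solvable groups satisfy max-n.

The group $T_p$ is generated by the elementary matrices $x=e_{12}(1)$, $y=e_{23}(1)$ and by $t={\rm diag}(1,\tau,1)$. It is a split extension of a cyclic module of exponent $p$ by $\langle x,t\rangle\cong C_p\wr\ZZ$, and hence a quotient of $W_{p,p}$. Thus $W_{p,q}\notin\W$ for all primes $p$ and $q$, distinct or not. We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$.

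\paragraph{4.1. Nilpotent-by-polycyclic groups.}

\begin{lem}\label{pair}
Let $G\in\W$ be finitely generated, and let $B_1\le B$ be normal subgroups such that $G/B$ is polycyclic and $[B_1,B]\le Z(B)$. Then there is a finite $E\subseteq B$ such that, for all $u\in B_1$ and $v\in B$, the commutator $[u,v]$ lies in the normal closure of $\{[u,e]\mid e\in E\}$ in $G$.
\end{lem}

\begin{proof}
The commutator map $B_1\times B\to Z(B)$ is a homomorphism in each variable. Let $J$ be the set of all $f=\sum c_{ij}\xi^i\eta^j\in\ZZ[\xi^{\pm1},\eta^{\pm1}]$ such that
$$
\prod_{i,j}\big[{}^{g^i}u,{}^{g^j}v\big]^{c_{ij}}=1\qquad\text{for all }u\in B_1,\ v\in B,\ g\in G.
$$
Then $J$ is an ideal, and it is invariant under $(\xi,\eta)\mapsto(\xi^m,\eta^m)$ for all $m\in\ZZ$. We claim that
\begin{equation}\label{anti}
\text{for every prime $p$, there is $f\in J$ with $f(\tau^{-1},\tau)\ne0$ in $\FF_p[\tau^{\pm1}]$.}
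\end{equation}
Let $Z=\{e_{13}(h)\mid h\in\FF_p[\tau^{\pm1}]\}$ be the center of $T_p$. Taking commutators with $x$ and $y$ shows that every non-trivial normal subgroup of $T_p$ meets $Z$ non-trivially. Since $T_p\notin\W$, some law $w$ of $\W$ satisfies $1\ne w(x,y,t)\in Z$. The substitutions $x\mapsto1$ and $y\mapsto1$ each define an endomorphism of $T_p$ that kills $Z$. Hence $w(1,1,t)$ is freely trivial, and the law
$$
w'=w(x,y,t)\,w(1,y,t)^{-1}w(x,1,t)^{-1}
$$
has the same value in $T_p$ as $w$. As a word, $w'$ is killed by both substitutions. So, in the free group on the elements $x_i={}^{t^i}x$ and $y_j={}^{t^j}y$, it is a product of conjugates of the commutators $[x_i,y_j]^{\pm1}$. Let $c_{ij}$ be the exponent sum of $[x_i,y_j]$ in this product. Evaluating $w'$ in $G$ shows that $f=\sum c_{ij}\xi^i\eta^j\in J$. The value of $w'$ in $T_p$ is $e_{13}(f(\tau^{-1},\tau))$. This proves (\ref{anti}).

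Next we show that $\Lambda=\ZZ[\xi^{\pm1},\eta^{\pm1}]/J$ is a finitely generated module over $\ZZ[(\xi\eta)^{\pm1}]$. As $\Lambda$ has a finite filtration with factors $\Lambda/\mathfrak p$, where $\mathfrak p$ is prime, it suffices to treat $\Lambda/\mathfrak p$. Let $U$ be the group of units of $\Lambda/\mathfrak p$ generated by $\xi$ and $\eta$. If the cyclic group $U/\langle\xi\eta\rangle$ is finite, we are done. Suppose it is infinite, and call the image of $\eta$ in it $\tau$. Every $f\in J$ satisfies $f(\xi^m,\eta^m)=0$ in $\Lambda/\mathfrak p$ for all $m$. By linear independence of the characters $m\mapsto u^m$, $u\in U$, the element $f$ vanishes in the group ring of $U$ over the prime ring of $\Lambda/\mathfrak p$. So $f(\tau^{-1},\tau)=0$ over this ring, contrary to (\ref{anti}).

Thus $\Lambda$ is generated over $\ZZ[(\xi\eta)^{\pm1}]$ by $\{\eta^i\mid|i|\le d\}$ for some $d$. Consequently, for all $u\in B_1$, $v\in B$, $g\in G$ and $j\in\ZZ$,
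\begin{equation}\label{reduce}
\big[u,{}^{g^j}v\big]\text{ lies in the normal closure of }\big\{\big[u,{}^{g^i}v\big]\ \big|\ |i|\le d\big\}.
\end{equation}
Write $G=\langle t_1\rangle\cdots\langle t_r\rangle B$. Since $G/B$ is finitely presented, $B$ is the normal closure of a finite set $V$. So $B/[B,B]$ is generated by the conjugates of $V$ by the elements $t_1^{j_1}\cdots t_r^{j_r}$. Let $E$ consist of those conjugates for which all $|j_s|\le d$. Using (\ref{reduce}) and the identity $ht_s^j=({}^ht_s)^jh$, we can reduce the exponents $j_1,\dots,j_r$ to this range one at a time. Hence $E$ has the required property.
\end{proof}

\begin{cor}\label{nbp}
Let $G\in\W$ be finitely generated, with a nilpotent normal subgroup $B$ such that $G/B$ is polycyclic. Then $G$ satisfies max-n. If, in addition, $Z(B)$ is finitely generated, then $G$ is polycyclic.
\end{cor}

\begin{proof}
Let $\gamma_i$ and $Z_i$ be the terms of the lower and upper central series of $B$. The $G/B$-module $\gamma_1/\gamma_2$ is finitely generated. Suppose that a finite set $X$ generates the module $\gamma_i/\gamma_{i+1}$, and apply Lemma \ref{pair} to $G/\gamma_{i+2}$ with $B_1=\gamma_i/\gamma_{i+2}$. It shows that the commutators $[u,e]$, $u\in X$, $e\in E$, generate the module $\gamma_{i+1}/\gamma_{i+2}$. By Hall's theorem all these modules are Noetherian, so $G$ satisfies max-n.

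For $i\ge1$, apply the lemma to $G/Z_{i-1}$ with $B_1=Z_{i+1}/Z_{i-1}$. It shows that $u\mapsto([u,e])_{e\in E}$ embeds $Z_{i+1}/Z_i$ in $(Z_i/Z_{i-1})^E$. So if $Z_1$ is finitely generated, then so is $B$.
\end{proof}

\paragraph{4.2. Actions of abelian normal subgroups.}
Fix primes $p,q$. Let $b,t$ be the standard generators of $C_q\wr\ZZ$, and let $a$ be the standard generator of the base $\FF_p[C_q\wr\ZZ]$ of $W_{p,q}$. The base is self-centralizing, so it meets every non-trivial normal subgroup non-trivially. Hence some law $w(a,b,t)$ of $\W$ takes a non-trivial value in the base. Replacing $w$ by $w(a,b,t)w(1,b,t)^{-1}$, we may assume that $w=\prod_iv_ia^{\epsilon_i}v_i^{-1}$, where the $v_i$ are words in $b,t$. Put $u_{p,q}(b,t)=\sum_i\epsilon_iv_i$. This element has non-zero image in $\FF_p[C_q\wr\ZZ]$.

Call a module over a group $G$ \emph{admissible} if it is annihilated by $u_{p,q}(b,t)$ for all primes $p,q$ and all $b,t\in G$. Abelian normal subgroups of groups in $\W$ are admissible. So are submodules, quotients and direct sums of admissible modules.

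In Lemmas \ref{nonzero}--\ref{tame}, $A$ is an admissible $G$-module, $D$ is an abelian normal subgroup of $G$, and $C$ is the commutative subring of ${\rm End}_\ZZ(A)$ generated by the image of $D$. For $V\le D$, let $\omega(V)$ be the ideal of $C$ generated by $\{v-1\mid v\in V\}$. We call $V$ \emph{unipotent} if $\omega(V)$ is nilpotent.

Let $\Delta=\ZZ[\tau^{\pm1}]$, and let $\ZZ[\Delta]$ be the group ring of its additive group, with basis $\{[f]\mid f\in\Delta\}$. For $b\in D$, $t\in G$ and $f=\sum c_i\tau^i$, put $b^{f(t)}=\prod_i({}^{t^i}b)^{c_i}$. The rule $[f]\mapsto b^{f(t)}$ defines a ring homomorphism $\ZZ[\Delta]\to C$. Let $J$ be the intersection of the kernels of these homomorphisms over all $b\in D$ and $t\in G$. The ideal $J$ is invariant under the endomorphisms
\begin{equation}\label{endo}
[f]\mapsto[hf]\quad(h\in\Delta)\qquad\text{and}\qquad[f(\tau)]\mapsto[f(\tau^m)]\quad(m\in\ZZ).
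\end{equation}

\begin{lem}\label{nonzero}
For all primes $p,q$, the image of $J$ in $\FF_p[\Delta/q\Delta]$ is non-zero.
\end{lem}

\begin{proof}
Each pair in $D\times G$ makes $A$ a module over $\ZZ\wr\ZZ=\Delta\rtimes\langle t\rangle$. Let $\widetilde J$ be the intersection of the annihilators of these modules, so that $J=\widetilde J\cap\ZZ[\Delta]$. By admissibility, $\widetilde J$ contains an element $u=\sum_ju_jt^j$, $u_j\in\ZZ[\Delta]$, such that $u_0$ has non-zero image in $\FF_p[\Delta/q\Delta]$. Choose such a $u$ with the fewest non-zero coefficients $u_j$. If $u_i\ne0$ for some $i\ne0$, then
$$
[\tau^{r+i}]u-u[\tau^r]=\sum_j\big([\tau^{r+i}]-[\tau^{r+j}]\big)u_jt^j\in\widetilde J
$$
has fewer non-zero coefficients. For large $r$, the variables $[\tau^{r+i}]$ and $[\tau^r]$ do not occur in $u_0$, so $([\tau^{r+i}]-[\tau^r])u_0$ still has non-zero image. This contradiction shows that $u=u_0\in J$.
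\end{proof}

\begin{lem}\label{nil}
There are $n\ge1$ and a polynomial $g=(\tau^e-1)^c$, with $e,c\ge1$, such that $(b^{g(t)}-1)^n=0$ in $C$ for all $b\in D$ and $t\in G$.
\end{lem}

\begin{proof}
Let $\mathcal I$ be the set of ideals $I$ of $\Delta$ such that $J$ vanishes in $\FF_p[\Delta/I]$ for some prime $p$. This set is closed under passing to larger ideals. By (\ref{endo}), it is also closed under $I\mapsto I^{(m)}=\{f\mid f(\tau^m)\in I\}$. By Lemma \ref{nonzero}, it contains no ideal $\kappa\Delta$ with $\kappa$ prime or zero.

Moreover, $\mathcal I$ is closed in $2^\Delta$. Indeed, let $I_j\to I$, where $I_j\in\mathcal I$ with corresponding primes $p_j$. We may assume that the sequence $p_j$ is constant or tends to infinity. For $u\in J$ and large $j$, the cosets of $I_j$ and of $I$ partition the support of $u$ in the same way. So the image of $u$ in $\ZZ[\Delta/I]$ is divisible by $p_j$ for all large $j$. In either case $I\in\mathcal I$.

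Let $I\in\mathcal I$ be prime, and let $\kappa$ be the characteristic of $\Delta/I$. If $\tau$ had infinite order in $\Delta/I$, then $I^{(m)}\to\kappa\Delta$ as $m\to\infty$, because a non-zero polynomial has finitely many roots in a domain. This is impossible, so $I$ contains some $\tau^e-1$ with $e\ge1$. Every proper ideal of $\Delta$ contains a product of prime ideals that contain it. Hence every $I\in\mathcal I$ contains $g_r=(\tau^{r!}-1)^r$ for all large $r$. By compactness, a single $g=g_r$ belongs to all $I\in\mathcal I$.

Now let $\mathfrak p\supseteq J$ be a prime ideal of $\ZZ[\Delta]$. Let $\chi(f)$ be the image of $[f]$ in $\ZZ[\Delta]/\mathfrak p$, and let $I=\{f\in\Delta\mid\chi(f\Delta)=1\}$. If $\sum c_f[f]\in J$, then $\sum c_f\chi(hf)=0$ for all $h\in\Delta$ by (\ref{endo}). The characters $h\mapsto\chi(hf)$ and $h\mapsto\chi(hf')$ coincide exactly when $f-f'\in I$. By linear independence of characters, $J$ vanishes in the group ring of $\Delta/I$ over $\ZZ[\Delta]/\mathfrak p$. Thus $I\in\mathcal I$, and so $\chi(g)=1$. As $\mathfrak p$ was arbitrary, $([g]-1)^n\in J$ for some $n$.
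\end{proof}

The main step is to pass from nilpotent elements to nilpotent ideals.

\begin{lem}\label{modp}
Let $V_0\le D$ be unipotent, let $t\in G$, and let $V=\langle{}^{t^i}V_0\mid i\in\ZZ\rangle$. For every prime $p$, some power of $\omega(V)$ lies in $pC+\omega(V^p)$.
\end{lem}

\begin{proof}
We work in $\overline C=C/(pC+\omega(V^p))$. With $z_i=[\tau^i]-1$, we have $\FF_p[\Delta/p\Delta]=\FF_p[z_i\mid i\in\ZZ]/(z_i^p)$. Every non-zero shift-invariant ideal of this ring contains $(z_1\cdots z_s)^{p-1}$ for some $s\ge1$. So Lemma \ref{nonzero} gives $s$ such that
\begin{equation}\label{socle}
\prod_{i=1}^s\big({}^{t^i}b-1\big)^{p-1}=0\quad\text{in }\overline C\quad\text{for all }b\in V.
\end{equation}
Let $r=s(p-1)$, choose $N_0\ge1$ with $\omega(V_0)^{N_0}=0$, and put $N=2s(r+1)N_0$.

Fix a finite $Y\subseteq V_0$ and an integer $L\ge s$. Let $C'$ be the subalgebra of $\overline C$ generated by the elements $x_{y,i}={}^{t^i}y-1$, where $y\in Y$ and $|i|\le L$. Let $\mathfrak m$ be the ideal of $C'$ that they generate. It is nilpotent, since $x_{y,i}^p=0$. As $N$ does not depend on $Y$ or $L$, it suffices to prove that $\mathfrak m^N=0$, or equivalently that $\mathfrak m^N=\mathfrak m^{N+1}$.

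Write $\bigoplus_d\mathfrak m^d/\mathfrak m^{d+1}=\FF_p[X_{y,i}]/\mathfrak a$, where $X_{y,i}$ represents $x_{y,i}$ and $\mathfrak a$ is a homogeneous ideal. Call $i$ the \emph{position} of $X_{y,i}$. Order the variables so that larger positions give larger variables, and order monomials lexicographically. It is enough to show that every monomial of degree $N$ is the leading monomial of an element of $\mathfrak a$.

Let $y_1,\dots,y_r\in Y$, and let $c_1,\dots,c_r$ satisfy $|c_j|\le L-s$ and $c_{j+1}-c_j\ge2s$. We claim that $\prod_jX_{y_j,c_j}$ is such a leading monomial. Let $\Sigma$ be the set of maps $\{1,\dots,r\}\to\{1,\dots,s\}$ with all fibers of size $p-1$. Let $\sigma_0\in\Sigma$ be the non-decreasing one, and put $a_j=c_j-\sigma_0(j)$. The intervals $[a_j+1,a_j+s]$ are disjoint, increase with $j$, and lie in $[-L,L]$. For $Z\subseteq\{1,\dots,r\}$, substitute $b=\prod_{j\in Z}{}^{t^{a_j}}y_j$ in (\ref{socle}). Since ${}^{t^i}b-1\equiv\sum_{j\in Z}x_{y_j,a_j+i}\pmod{\mathfrak m^2}$, we get
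$$
\Phi_Z:=\prod_{i=1}^s\Big(\sum_{j\in Z}X_{y_j,a_j+i}\Big)^{p-1}\in\mathfrak a.
$$
By inclusion--exclusion,
$$
\sum_Z(-1)^{r-|Z|}\Phi_Z=\big((p-1)!\big)^s\sum_{\sigma\in\Sigma}\prod_{j=1}^rX_{y_j,a_j+\sigma(j)}.
$$
The leading monomial of this element of $\mathfrak a$ corresponds to $\sigma=\sigma_0$, which proves the claim.

Now consider any monomial of degree $N$. If $N_0$ of its factors have the same position, then it belongs to $\mathfrak a$ by the choice of $N_0$. Otherwise it involves at least $2s(r+1)$ distinct positions, of which at least $2sr$ lie in $[-L+s,L-s]$. Taking every $2s$-th of these, we see that it is divisible by a monomial covered by the claim.
\end{proof}

\begin{lem}\label{tame}
Suppose that $D$ is the normal closure of a finite set and $G/C_G(D)$ is polycyclic. Then $D$ has a unipotent subgroup $U$, normal in $G$, such that $D/U$ is finitely generated.
\end{lem}

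\begin{proof}
Let $g$ and $n$ be as in Lemma \ref{nil}. We first show that the group $V$ of Lemma \ref{modp} is unipotent whenever $V_0\le D^{g(t)}$. In this case $V\le D^{g(t)}$, so $(v-1)^n=0$ for all $v\in V$. Hence $\omega(V^{p^i})\subseteq pC$ for $p^i\ge n$. Applying Lemma \ref{modp} to $V_0,V_0^p,V_0^{p^2},\dots$, we find that a power of $\omega(V)$ lies in $pC$. This holds for all primes $p$, so for each $m\ge1$ a power of $\omega(V)$ lies in $mC$.

It remains to find $m\ge1$ with $m\,\omega(V)^n=0$. Let $P$ be the free abelian group on $v_1,\dots,v_n$. In the ring $\mathbb QP/((v-1)^n\mid v\in P)$, we have $(\sum_ik_i\log v_i)^n=0$ for all integers $k_i$. Polarization gives $\prod_i\log v_i=0$, and hence $\prod_i(v_i-1)=0$. Clearing denominators, we find $m\ge1$ such that $m\prod_i(v_i-1)$ lies in the ideal of $\ZZ P$ generated by all $(v-1)^n$. This $m$ has the required property.

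Call a subgroup of $D$ \emph{tame} if it has a unipotent subgroup with finitely generated quotient. Subgroups, conjugates and finite products of tame subgroups are tame. Since $C$ is commutative, a tame subgroup $E$ is unipotent provided that $e-1$ is nilpotent for every $e\in E$.

Let $E$ be tame and $t\in G$. Then $V_0=E^{g(t)}$ is tame, and hence unipotent by Lemma \ref{nil}. So $V=\langle{}^{t^i}V_0\mid i\in\ZZ\rangle$ is unipotent. The leading and constant coefficients of $g$ are $\pm1$. Therefore $\langle{}^{t^i}E\mid i\in\ZZ\rangle$ is generated by $V$ and the groups ${}^{t^i}E$ with $0\le i<\deg g$, and so it is tame.

Write $G=\langle t_1\rangle\cdots\langle t_r\rangle C_G(D)$. Start with a finitely generated subgroup whose normal closure is $D$, and apply the preceding paragraph with $t=t_r,\dots,t_1$ in turn. This shows that $D$ is tame. We can now take $U=\{b\in D\mid b-1\text{ is nilpotent in }C\}$.
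\end{proof}

\begin{prop}\label{maxn}
Every finitely generated solvable $G\in\W$ is nilpotent-by-polycyclic and satisfies max-n.
\end{prop}

\begin{proof}
We induct on the derived length, the trivial group being the base case. Let $A$ be the last non-trivial term of the derived series. By induction, $G/A$ satisfies max-n and has a nilpotent normal subgroup $B/A$ with $G/B$ polycyclic. Choose $U$ maximal among the normal subgroups of $G$ that contain $A$ and act nilpotently on $A$.

Put $A_0=A$ and $A_{i+1}=[A_i,U]$. Then $\overline A=\bigoplus_iA_i/A_{i+1}$ is an admissible module over $\overline G=G/U$. Let $\overline B=BU/U$ and $D=Z(\overline B)$. Since $\overline G$ satisfies max-n, Lemma \ref{tame} applies to $\overline G$, $D$ and $\overline A$. The preimage in $G$ of the resulting unipotent subgroup acts nilpotently on $A$, so that subgroup is trivial by the maximality of $U$. Thus $D$ is finitely generated, and $\overline G$ is polycyclic by Corollary \ref{nbp}.

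It follows that $G/(U\cap B)$ is polycyclic. The group $U\cap B$ is nilpotent, because it is nilpotent modulo $A$ and acts nilpotently on $A$. By Corollary \ref{nbp}, $G$ satisfies max-n.
\end{proof}

\paragraph{4.3. Universality.}
Let $\Omega$ be the space of subsets $S\subseteq\ZZ^2\setminus\{0\}$ with $S=-S$. Gao \cite{Gao} proved that the action of $SL_2(\ZZ)$ on the subsets of $\ZZ^2$ induces a universal relation. We need the following variant.

\begin{lem}\label{gl2}
The orbit equivalence relation of $GL_2(\ZZ)$ on $\Omega$ is universal.
\end{lem}

\begin{proof}
Let $e_1,e_2$ be the standard basis of $\ZZ^2$, and let $\Gamma\le SL_2(\ZZ)$ be the principal congruence subgroup of level $3$. It is the fundamental group of a sphere with four punctures, and the stabilizer of $e_1$ is generated by a loop around one puncture. Hence there is an epimorphism $\pi\colon\Gamma\to F_2$ that kills this stabilizer. For $X\subseteq F_2$, put
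$$
S_X=\pm\big(\pi^{-1}(X)e_1\,\cup\,2\Gamma e_1\,\cup\,3\Gamma e_2\,\cup\,4\Gamma(e_1+e_2)\big).
$$
The map $X\mapsto S_X$ is continuous, and $\gamma S_X=S_{\pi(\gamma)X}$ for $\gamma\in\Gamma$. It is injective by the choice of $\pi$ and because $\Gamma e_1\cap-\Gamma e_1=\emptyset$.

Suppose that $\gamma S_X=S_{X'}$ with $\gamma\in GL_2(\ZZ)$. Since $\gamma$ preserves the greatest common divisor of the coordinates, it fixes each of $e_1$, $e_2$, $e_1+e_2$ modulo $3$ up to sign. So $\gamma\equiv\pm1\pmod3$, and we may assume that $\gamma\in\Gamma$. Then $X'=\pi(\gamma)X$. Thus $X\mapsto S_X$ is a reduction from the shift relation of $F_2$ on $2^{F_2}$, which is universal \cite{DJK}.
\end{proof}

\begin{prop}\label{univ}
Condition (e) implies condition (f) for every variety $\W$.
\end{prop}

\begin{proof}
Let $L_q=C_q\wr\ZZ^2$, with base generated by the elements $a_v$, $v\in\ZZ^2$. The group $GL_2(\ZZ)$ acts naturally on $L_q$. The base is the set of torsion elements of $L_q$, and the units of $\FF_q[\ZZ^2]$ are scalar multiples of monomials. So every automorphism of $L_q$ acts on the base by
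\begin{equation}\label{aut}
a_v\mapsto a_{u+\gamma v}^c\qquad\text{for some }\gamma\in GL_2(\ZZ),\ u\in\ZZ^2,\ 0<c<q.
\end{equation}
We will construct marked groups $G_S\in\W$, $S\in\Omega$, such that $G_S\cong G_{S'}$ if and only if $S'\in GL_2(\ZZ)S$.

\emph{Case 1: $T_p\in\W$.} We use a rank two version of Hall's groups \cite{Hal}. Define $T$ in the same way as $T_p$, but over $\FF_p[\ZZ^2]$ and with middle diagonal entry $\tau^v$, $v\in\ZZ^2$. The homomorphisms $\ZZ^2\to\ZZ$ show that $T$ is residually $T_p$, so $T\in\W$. Let $G\le T$ be generated by the diagonal subgroup $\ZZ^2$ and $\tilde a=e_{12}(1)e_{23}(1)$, and put $\tilde a_v={}^v\tilde a$. The matrices in $G$ of the form $e_{13}(h)$ form a central subgroup $Z$, with $G/Z\cong L_p$. Moreover,
$$
[\tilde a_u,\tilde a_{u+v}]=e_{13}(\tau^v-\tau^{-v}).
$$
Let $G_S=G/\langle[\tilde a_0,\tilde a_v]\mid v\in S\rangle$. For $v\ne0$, the elements $\tilde a_u$ and $\tilde a_{u+v}$ commute in $G_S$ if and only if $v\in S$.

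The action of $GL_2(\ZZ)$ on $G$ gives $G_S\cong G_{\gamma S}$. Conversely, $L_p$ has trivial center, so an isomorphism $G_S\to G_{S'}$ induces an automorphism of $L_p$. By (\ref{aut}), the isomorphism sends $[\tilde a_0,\tilde a_v]$ to $[\tilde a_u,\tilde a_{u+\gamma v}]^{c^2}$. Hence $S'=\gamma S$.

\emph{Case 2: $W_{p,q}\in\W$ with $p\ne q$.} As before, $G=C_p\wr L_q=\FF_pL_q\rtimes L_q$ is residually $W_{p,q}$, so $G\in\W$. Let $O$ be the group algebra over $\FF_p$ of the base of $L_q$. Let $I_S$ be the ideal of $O$ generated by all $(a_u-1)(a_{u+v}-1)$ with $u\in\ZZ^2$ and $v\in S$. For $v\ne0$ and $0<c<q$, we have
\begin{equation}\label{read}
(a_u^c-1)(a_{u+v}^c-1)\in I_S\iff v\in S.
\end{equation}
Indeed, if $v\notin S$, then setting $a_w=1$ for all $w\notin\{u,u+v\}$ kills $I_S$ but not this product. The set $J_S=I_S\,\FF_pL_q$ is a two-sided ideal with $J_S\cap O=I_S$. Let $G_S=(\FF_pL_q/J_S)\rtimes L_q$.

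Again $G_S\cong G_{\gamma S}$. Conversely, $\FF_pL_q/J_S$ is the set of elements of $G_S$ of order dividing $p$, and its annihilator is $J_S$. So an isomorphism $G_S\to G_{S'}$ induces an automorphism of $L_q$ taking $J_S$ to $J_{S'}$. By (\ref{aut}) and (\ref{read}), $S'=\gamma S$.

In both cases $G_S$ is a quotient of a fixed finitely generated group $G$. For each $w\in G$, the set of all $S$ such that $w=1$ in $G_S$ is open. Thus $S\mapsto G_S$ is Borel, and Lemma \ref{gl2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solvable}]
Proposition \ref{univ} and Remark \ref{easy} give (e)$\Rightarrow$(f)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c). If (e) fails, then by Proposition \ref{maxn} every finitely generated group in $\W$ has a normal subgroup of finite index satisfying max-n. The group itself then satisfies max-n, so (c) fails.
\end{proof}

\begin{thebibliography}{KMO}

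\bibitem[Bar]{Bar} L. Bartholdi, Amenability of groups is characterized by Myhill's theorem (with an appendix by D. Kielak), \emph{J. Eur. Math. Soc.} \textbf{21} (2019), 3191--3197.

\bibitem[BMR]{BMR} G. Baumslag, A. Myasnikov, V. Roman'kov, Two theorems about equationally Noetherian groups, \emph{J. Algebra} \textbf{194} (1997), 654--664.

\bibitem[Cho]{Cho} C. Chou, Elementary amenable groups, \emph{Illinois J. Math.} \textbf{24} (1980), 396--407.

\bibitem[DJK]{DJK} R. Dougherty, S. Jackson, A. S. Kechris, The structure of hyperfinite Borel equivalence relations, \emph{Trans. Amer. Math. Soc.} \textbf{341} (1994), 193--225.

\bibitem[Gao]{Gao} S. Gao, The action of $SL(2,\ZZ)$ on the subsets of $\ZZ^2$, \emph{Proc. Amer. Math. Soc.} \textbf{129} (2001), 1507--1512.

\bibitem[Gro]{Gro} J. R. J. Groves, On some finiteness conditions for varieties of metanilpotent groups, \emph{Arch. Math.} \textbf{24} (1973), 252--268.

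\bibitem[Hal]{Hal} P. Hall, Finiteness conditions for soluble groups, \emph{Proc. London Math. Soc.} (3) \textbf{4} (1954), 419--436.

\bibitem[KMO]{KMO} O. Kharlampovich, A. Miasnikov, D. Osin, On the first-order genus of wreath products and their central extensions, \emph{arXiv:2603.15864}.

\bibitem[KL]{KL} P. Kropholler, K. Lorensen, Group-graded rings satisfying the strong rank condition, \emph{J. Algebra} \textbf{539} (2019), 326--338.

\bibitem[Mil]{Mil} J. Milnor, Growth of finitely generated solvable groups, \emph{J. Differential Geom.} \textbf{2} (1968), 447--449.

\bibitem[OW]{OW} D. Ornstein, B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, \emph{J. Analyse Math.} \textbf{48} (1987), 1--141.

\bibitem[Osi1]{Osi1} D. Osin, A topological zero-one law and elementary equivalence of finitely generated groups, \emph{Ann. Pure Appl. Logic} \textbf{172} (2021), no. 3, 102915.

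\bibitem[Osi2]{Osi2} D. Osin, Condensed groups in product varieties, \emph{J. Group Theory} \textbf{24} (2021), 753--763.

\bibitem[Osi3]{Osi3} D. Osin, Finitely presented condensed groups, \emph{arXiv:2305.08007}.

\bibitem[TV]{TV} S. Thomas, B. Velickovic, On the complexity of the isomorphism relation for finitely generated groups, \emph{J. Algebra} \textbf{217} (1999), 352--373.

\bibitem[Val]{Val} M. Valiunas, On equationally Noetherian and residually finite groups, \emph{J. Algebra} \textbf{587} (2021), 638--677.

\bibitem[Wil]{Wil} J. Williams, Isomorphism of finitely generated solvable groups is weakly universal, \emph{J. Pure Appl. Algebra} \textbf{219} (2015), 1639--1644.

\end{thebibliography}
\end{document}
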